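\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questionx}[theoremx]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
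\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\InjDim}{\operatorname{inj.dim}}

\begin{document}

\title[Sharp bounds for injective dimension]{Sharp bounds for the injective dimension of\\ local cohomology in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyubeznik asked whether the injective dimension $t$ of a local cohomology module of a regular local ring is at most the dimension $s$ of its support. Hern\'andez, N\'u\~nez-Betancourt, P\'erez, and Witt found an example with $(s,t)=(0,1)$. For every $d\geq 10$, we determine all pairs $s<t$ that occur over regular local rings of dimension $d$: they are those with $s=0$ and $t\leq d-2$, and those with $1\leq s\leq d-2$ and $t\leq d$. In particular, Zhou's bound $t\leq s+1$ for unramified rings fails by an arbitrarily large amount for ramified ones. We also show that an iterated local cohomology module can be isomorphic to the residue field, and that Lyubeznik's inequality fails over every regular local ring of mixed characteristic and dimension at least six.
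\end{abstract}

\maketitle

\section{Introduction}

A nonzero finitely generated module over a regular local ring $(R,\m,\kk)$ has injective dimension $\dim R$, the largest value possible. Local cohomology modules tend to be much closer to injective. If $R$ contains a field, then by the work of Huneke and Sharp \cite{HS} and of Lyubeznik \cite{LyuDMod}, each nonzero module $H=H^j_I(R)$ has the following properties.
\begin{enumerate}
\item \label{F1} $H$ has finitely many associated primes.
\item \label{F2} $H$ has finite Bass numbers.
\item \label{F3} $\InjDim_R H\leq \dim\Supp_R H$.
\item \label{F4} $H^i_\m(H)$ is injective for every $i$.
\end{enumerate}
Lyubeznik asked whether the same is true in mixed characteristic \cite{LyuDMod,LyuUMC}. For unramified $R$, he established \eqref{F1} and \eqref{F2} \cite{LyuUMC}, and Zhou \cite[Theorem 5.1]{Zhou} proved that
\begin{equation}\label{Zhou: e}
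\InjDim_R H\leq \dim\Supp_R H+1 \quad\text{and}\quad \InjDim_R H^i_\m(H)\leq 1 .
\end{equation}

Hern\'andez, N\'u\~nez-Betancourt, P\'erez, and Witt showed that \eqref{F3} and \eqref{F4} can fail \cite[Theorem 6.3]{HNPW}. Their ring is $\ZZ_2[[x_1,\ldots,x_6]]$, where $\ZZ_p$ denotes the $p$-adic integers, and their ideal comes from the six-vertex triangulation of the real projective plane. The resulting module has zero-dimensional support and injective dimension one. Datta, Switala, and Zhang later identified it with the annihilator of $2$ in the injective hull of $\kk$ \cite[Proposition 4.5]{DSZ}. More recently, Ma combined this module with pathological local cohomology modules of hypersurfaces to show that \eqref{F1} and \eqref{F2} fail for certain ramified rings \cite{Ma}; as he notes, Zhang found the example for \eqref{F2} independently. Injective dimension is not treated in \cite{Ma}.

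We have two aims. The first is to determine how badly \eqref{F3} and \eqref{F4} can fail, and the second is to determine how widespread their failure is.

\subsection{The size of the injective dimension}

The example in \cite{HNPW} shows that \eqref{Zhou: e} is optimal for unramified rings. This leaves the following question.

\begin{questionx}\label{Q Size}
Do the bounds \eqref{Zhou: e} hold over every regular local ring? If not, what replaces them?
\end{questionx}

Our main theorem lists every way in which \eqref{F3} can fail in dimension at least ten. All of the failures take place over the regular local ring
\[ R_d=\ZZ_p[[x_1,\ldots,x_d]]/(p-x_1x_2\cdots x_d), \]
the standard local model for semistable reduction.

\begin{theoremx}[cf.\,Corollary \ref{necessary: C} and Theorem \ref{examples: T}]\label{Thm Main}
Fix a prime $p$ and an integer $d\geq 10$. For integers $0\leq s<t$, the following are equivalent.
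\begin{enumerate}
\item[\textup{(a)}] Some regular local ring $R$ of dimension $d$ has a local cohomology module $H=H^j_I(R)$ with $\dim\Supp_R H=s$ and $\InjDim_R H=t$.
\item[\textup{(b)}] The ring $R_d$ has such a local cohomology module, and it can be chosen to have finitely many associated primes and finite Bass numbers.
\item[\textup{(c)}] Either $s=0$ and $t\leq d-2$, or $1\leq s\leq d-2$ and $t\leq d$.
\end{enumerate}
\end{theoremx}

Thus, the largest possible value of $\InjDim H-\dim\Supp H$ is $d-1$, rather than one. The largest injective dimension of a local cohomology module supported at the maximal ideal is $d-2$, and it is attained by an Artinian module. Since our examples satisfy \eqref{F1} and \eqref{F2}, this behavior is separate from the failure of finiteness found in \cite{Ma}.

The second bound in \eqref{Zhou: e} fails by as much as the global dimension permits.

\begin{theoremx}[cf.\,Theorem \ref{residue: T}]\label{Thm Residue}
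For every prime $p$ and every $d\geq 10$, there is an ideal $I$ of $R_d$ such that $H^1_\m H^4_I(R_d)$ is isomorphic to the residue field. In particular, this module has injective dimension $d$.
\end{theoremx}

\subsection{The rings over which Lyubeznik's bound fails}

Ma observed that the example of \cite{HNPW,DSZ} has an analog for each prime $p$ \cite[Remark 3(b)]{Ma}. One replaces the projective plane with a triangulated $p$-fold dunce cap, as in the work of Singh and Walther \cite[Example 5.11]{SW}, so that the number of variables depends on $p$. We show that no condition on the prime or on the ring is needed, beyond a lower bound on the dimension. This bound is smaller than the dimension of the example in \cite{HNPW}, which is seven.

\begin{theoremx}[cf.\,Theorem \ref{every: T}]\label{Thm Every}
Let $R$ be any regular local ring of mixed characteristic and dimension $d\geq 6$. Then $R$ has an ideal $I$ for which $H^{d-3}_I(R)$ has zero-dimensional support and injective dimension one. Hence both \eqref{F3} and \eqref{F4} fail over $R$.
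\end{theoremx}

We do not decide whether \eqref{F3} or \eqref{F4} can fail in dimension at most five. For $7\leq d\leq 9$, we obtain only part of the list in Theorem \ref{Thm Main}; see Remark \ref{small: R}.

We close with a word on methods. The idea of using $p$-torsion to make the local cohomology of the singular hypersurface $R/pR$ appear in that of $R$ is due to Ma \cite{Ma}, who implements it by adjoining variables. To reach the sharp bounds, we need every coordinate of $R$ to take part in the singularity, so we work inside a fixed ring. Our tool is Theorem \ref{realization: T}, which uses generic complete intersections to convert a simplicial diagram of closed sets into a single ideal. It builds on the Mayer--Vietoris spectral sequences of \cite{AGZ,LyuSome,ABZ}, which we express in a language adapted from cellular resolutions \cite{BS}.

\section{Local cohomology and labeled complexes}

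This section collects the homological facts that we need; general references are \cite{BroSharp,BH}. For the rest of the paper, $(R,\m,\kk)$ is a regular local ring of dimension $d$. We write $E=E_R(\kk)$ for the injective hull of $\kk$, and $M[\fa]$ for the submodule of $M$ annihilated by $\fa$. If $Y=\VV(\fa)$, then $\Gamma_Y$ and $H^j_Y$ stand for $\Gamma_\fa$ and $H^j_\fa$.

\subsection{Injective resolutions}

If $A$ is a Gorenstein local ring, then the $n$-th term of the minimal injective resolution of $A$ is $\bigoplus_{\hgt\q=n}E_A(A/\q)$. Applying $\Gamma_Y$ retains exactly the summands with $\q\in Y$. If $M$ is a Cohen-Macaulay $A$-module, then $\Ext^n_A(M,A)=0$ for $n\neq\dim A-\dim M$.

\begin{remark}[Short exact sequences]\label{SES: R}
Let $0\to L\to M\to N\to 0$ be an exact sequence of $R$-modules, with injective dimensions $\ell$, $m$, and $n$, respectively. The long exact sequences for $\Ext$ give
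\[ m\leq\max\{\ell,n\},\qquad n\leq\max\{m,\ell-1\},\qquad \ell\leq\max\{m,n+1\}. \]
In particular,
\begin{enumerate}
\item[(i)] if $\ell\leq n$, then $m=n$; and
\item[(ii)] if $m<\ell$, then $n=\ell-1$.
\end{enumerate}
They also show that if two of the three modules have finite Bass numbers, then so does the third.
\end{remark}

\begin{lemma}\label{CI: L}
Let $\fa\subseteq\m$ be generated by a regular sequence of length $h$.
\begin{enumerate}
\item[\textup{(1)}] The module $E[\fa]$ is Artinian, and has injective dimension $h$ over $R$.
\item[\textup{(2)}] We have $H^j_\fa(R)=0$ for $j\neq h$. The module $H^h_\fa(R)$ has support $\VV(\fa)$, finite Bass numbers, and injective dimension at most $d-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Matlis dual of the Koszul complex is an injective resolution of $E[\fa]$ of length $h$. Its differentials vanish on socles, so it is minimal. For (2), the vanishing and the support are standard. Hence, applying $\Gamma_\fa$ to the minimal injective resolution of $R$ gives an injective resolution of $H^h_\fa(R)$ of length $d-h$, in which each $E_R(R/\q)$ appears at most once.
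\end{proof}

\subsection{Labeled complexes}

\begin{definition}
A \emph{labeled complex} is a chain complex $(F,\partial)$ of free abelian groups with a finite homogeneous basis, together with a closed set $Y_b\subseteq\Spec R$ for each basis element $b$, such that $Y_b\subseteq Y_{b'}$ whenever $b'$ appears in $\partial b$. Its \emph{fiber} $F_\q$ at a prime $\q$ is the subcomplex spanned by those $b$ with $\q\in Y_b$. A \emph{morphism} $F\to G$ of labeled complexes is a chain map sending $F_\q$ into $G_\q$ for every $\q$.
\end{definition}

For a cochain complex $(\cI,\delta)$ of $R$-modules, set
\[ \Gamma_F(\cI)=\bigoplus_b\, b\otimes\Gamma_{Y_b}(\cI)\ \subseteq\ F\otimes_\ZZ\cI . \]
Here $b\otimes\cI^n$ lies in cohomological degree $n-\deg b$, and the differential sends $b\otimes\alpha$ to $\partial b\otimes\alpha+(-1)^{\deg b}\,b\otimes\delta\alpha$. This construction is functorial in $F$ and $\cI$. If $\cI$ is an injective resolution of a module $M$, we put
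\[ H^j_F(M)=H^j(\Gamma_F(\cI)). \]
For instance, if $F$ has a single basis element, of degree $i$ and with label $Y$, then $H^j_F(M)=H^{j+i}_Y(M)$. Filtering by $\deg b$ shows that $H^j_F(M)$ may be computed from any resolution of $M$ by modules that are acyclic for all the functors $\Gamma_Y$. In particular, if $M$ is a module over a quotient $A$ of $R$, we may use an injective resolution over $A$.

\begin{lemma}\label{comparison: L}
Let $F\to G$ be a morphism of labeled complexes, and let $C_\q$ be the mapping cone of $F_\q\to G_\q$.
\begin{enumerate}
\item[\textup{(1)}] If each $F_\q\to G_\q$ is a quasi-isomorphism, then $H^j_F(M)\cong H^j_G(M)$ for all $j$ and $M$.
\item[\textup{(2)}] Fix $N\in\ZZ$. Suppose that $H_i(C_\q\otimes_\ZZ L)=0$ for every abelian group $L$ whenever $\hgt\q-i\leq N$. Then $H^j_F(R)\cong H^j_G(R)$ for all $j\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
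The mapping cone $C$ of $F\to G$ is a labeled complex with fibers $C_\q$, and $\Gamma_C(\cI)$ is the mapping cone of $\Gamma_F(\cI)\to\Gamma_G(\cI)$. Moreover,
\[ \Gamma_C(E_R(R/\q))=C_\q\otimes_\ZZ E_R(R/\q). \]
Regard $\Gamma_C(\cI)$ as a double complex, and take homology in the direction of $C$ first. The resulting spectral sequence converges because $C$ is bounded.

In case (1), each $C_\q$ is a bounded exact complex of free abelian groups, hence contractible. As every injective module is a direct sum of modules $E_R(R/\q)$, we get $H^j_C(M)=0$ for all $j$. In case (2), take $\cI$ to be the minimal injective resolution of $R$. The terms of total degree $j$ are direct sums of modules $H_i(C_\q\otimes E_R(R/\q))$ with $\hgt\q-i=j$. Hence $H^j_C(R)=0$ for $j\leq N$. In both cases, we conclude by the exact sequence $H^{j-1}_C\to H^j_F\to H^j_G\to H^j_C$.
\end{proof}

\subsection{Labeled simplicial complexes}

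Given a finite simplicial complex $\Delta$, let $C(\Delta)$ denote its augmented chain complex, \emph{graded by cardinality}. Thus, the empty face has degree zero, and $H_i(C(\Delta))=\widetilde H_{i-1}(\Delta;\ZZ)$.

A \emph{labeling} of $\Delta$ assigns a nonempty closed set $Y_\sigma\subseteq\Spec R$ to each face $\sigma$, including $\varnothing$, in such a way that $Y_\tau\subseteq Y_\sigma$ whenever $\sigma\subseteq\tau$. This makes $C(\Delta)$ a labeled complex, and we abbreviate $H^j_{C(\Delta)}$ to $H^j_\Delta$. The fiber at $\q$ is zero if $\q\notin Y_\varnothing$. Otherwise, it is $C(\Delta_\q)$, where $\Delta_\q=\{\sigma\in\Delta : \q\in Y_\sigma\}$. Note that $\Delta_\m=\Delta$.

\section{Realizing labeled complexes by ideals}\label{realization: s}

The purpose of this section is to show that, in a range of degrees, the modules $H^j_\Delta(R)$ and $H^j_\Delta(R/pR)$ are ordinary local cohomology modules of $R$.

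\subsection{Generic complete intersections}

\begin{lemma}\label{avoidance: L}
Let $Y\subseteq\Spec R$ be a nonempty closed set with $\dim Y\leq d-h$, and let $\cG$ be a finite family of closed sets. There is a closed set $W\supseteq Y$, defined by a regular sequence of length $h$, such that
\[ \dim R/\q\leq\dim G-h\quad\text{for all } G\in\cG \text{ and } \q\in (G\cap W)\smallsetminus Y. \]
\end{lemma}

\begin{proof}
Write $Y=\VV(J)$, so that $J\subseteq\m$ has height at least $h$. By prime avoidance, we can successively choose $a_1,\ldots,a_h\in J$ so that $a_i$ lies in no minimal prime of $(a_1,\ldots,a_{i-1})$, and in no prime outside $Y$ that is a generic point of $G\cap\VV(a_1,\ldots,a_{i-1})$ for some $G\in\cG$. The first condition makes the sequence regular.

A prime $\q\in G\cap\VV(a_1,\ldots,a_i)$ outside $Y$ contains a generic point of $G\cap\VV(a_1,\ldots,a_{i-1})$, which is also outside $Y$. By the second condition, this containment is strict. Induction on $i$ now gives $\dim R/\q\leq\dim G-i$, so we may take $W=\VV(a_1,\ldots,a_h)$.
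\end{proof}

\begin{theorem}\label{realization: T}
Let $\Delta$ be a labeled simplicial complex with at least one vertex. Let $h\geq 2$ be an integer such that $\dim Y_\varnothing\leq\min\{h,d-h\}$. Then $R$ has an ideal $I$ of height $h$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $H^j_I(R)\cong H^j_\Delta(R)$ for $h<j\leq 2h-2$.
\item[\textup{(2)}] If $H^j_\Delta(R)=0$ for all $j<h$, then there is an exact sequence
\[ 0\to L\to H^h_I(R)\to H^h_\Delta(R)\to 0, \]
in which $L$ has finite Bass numbers and $\InjDim_R L\leq d-h$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first enlarge the labels of the nonempty faces, treating these faces one at a time in order of decreasing cardinality. On reaching $\sigma$, put
\[ Y'_\sigma=Y_\sigma\cup\bigcup_{\tau\supsetneq\sigma}W_\tau , \]
where the $W_\tau$ are the closed sets of dimension $d-h$ constructed at earlier steps. We obtain $W_\sigma\supseteq Y'_\sigma$ from Lemma \ref{avoidance: L}, and set $U_\sigma=W_\sigma\smallsetminus Y'_\sigma$. In applying the lemma, we let $\cG$ consist of $Y_\varnothing$ and the closures of all intersections of the previously defined sets $U_\tau$.

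These choices have two consequences. First,
\begin{equation}\label{trace: e}
W_\sigma\cap Y_\varnothing=Y_\sigma .
\end{equation}
Indeed, a prime $\q\in U_\sigma\cap Y_\varnothing$ would satisfy $\dim R/\q\leq\dim Y_\varnothing-h\leq 0$, which is impossible because $\m\in Y_\sigma$. Therefore, $W_\sigma\cap Y_\varnothing=Y'_\sigma\cap Y_\varnothing$, and this equals $Y_\sigma$ by descending induction on $|\sigma|$. Second,
\begin{equation}\label{height: e}
\text{if } \q\in U_\sigma \text{ for } r \text{ distinct faces } \sigma, \text{ then } \hgt\q\geq rh .
\end{equation}
This is clear for $r=1$. For $r>1$, let $\sigma$ be the last of the $r$ faces to be treated. By induction, the closure of the intersection of the other $r-1$ sets has dimension at most $d-(r-1)h$. This closure belongs to the family $\cG$ used for $\sigma$, so $\dim R/\q\leq d-rh$.

Let $W_\varnothing$ be the union of $Y_\varnothing$ and all the $W_\sigma$, and let $I$ be an ideal defining it. Then $I$ has height $h$, and the sets $W_\sigma$ form a second labeling of $\Delta$. Call this labeled simplicial complex $\Delta'$. We claim that
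\begin{equation}\label{same: e}
H^j_\Delta(R)\cong H^j_{\Delta'}(R)\quad\text{for } j\leq 2h-2 .
\end{equation}
The identity map is a morphism $C(\Delta)\to C(\Delta')$. It is an isomorphism on the fiber at $\q$ if $\q\in Y_\varnothing$, by \eqref{trace: e}, and also if $\q\notin W_\varnothing$. Suppose that $\q\in W_\varnothing\smallsetminus Y_\varnothing$, so that the mapping cone of the map on fibers is $C(\Delta'_\q)$. Let $r\geq 1$ be the number of maximal faces of $\Delta'_\q$. Each maximal face $\sigma$ is nonempty and satisfies $\q\in U_\sigma$, so $\hgt\q\geq rh$ by \eqref{height: e}. By the nerve theorem, $\Delta'_\q$ is homotopy equivalent to a simplicial complex on $r$ vertices. The latter is either a simplex, or has no face of cardinality $r$. Thus, if $H_i(C(\Delta'_\q)\otimes L)\neq 0$ for some abelian group $L$, then $r\geq 2$ and $i\leq r-1$, and so
\[ \hgt\q-i\ \geq\ r(h-1)+1\ \geq\ 2h-1 . \]
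Lemma \ref{comparison: L}(2) now gives \eqref{same: e}.

It remains to compare $H^j_{\Delta'}(R)$ with $H^j_I(R)$. Let $\cI$ be an injective resolution of $R$. The empty face gives a subcomplex $\Gamma_I(\cI)$ of $\Gamma_{C(\Delta')}(\cI)$. Writing $\cD$ for the quotient, we obtain an exact sequence
\begin{equation}\label{LES: e}
\cdots\to H^{j-1}(\cD)\to H^j_I(R)\to H^j_{\Delta'}(R)\to H^j(\cD)\to\cdots .
\end{equation}
For $\sigma\neq\varnothing$, the cohomology of $\Gamma_{W_\sigma}(\cI)$ is concentrated in degree $h$. Consequently, $H^{h-i}(\cD)\cong H_i(L_\bullet)$ for a bounded complex
\[ L_\bullet:\quad\cdots\to L_2\to L_1\to 0,\qquad L_i=\bigoplus_{|\sigma|=i}H^h_{W_\sigma}(R). \]
In particular, $H^j(\cD)=0$ for $j\geq h$, and (1) follows from \eqref{same: e} and \eqref{LES: e}.

Under the hypothesis of (2), both $H^j_{\Delta'}(R)$ and $H^j_I(R)$ vanish for $j<h$. Hence \eqref{LES: e} shows that $H_i(L_\bullet)=0$ for $i\geq 2$. Since $h\leq 2h-2$, it also gives the desired sequence, with $L=H_1(L_\bullet)$. Finally, $L_\bullet$ is a finite left resolution of $L$, and by Lemma \ref{CI: L} its terms have finite Bass numbers and injective dimension at most $d-h$. These two properties pass to cokernels of injective maps by Remark \ref{SES: R}, and therefore to $L$.
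\end{proof}

\subsection{Reduction modulo $p$}

The next lemma allows us to apply Theorem \ref{realization: T} to modules computed over $R/pR$. As in \cite{SW,Ma}, the $p$-torsion comes from a dunce cap.

\begin{lemma}\label{Moore: L}
Suppose that $R$ has mixed characteristic $p$. Given a labeled simplicial complex $\Delta$ and an integer $n\geq 2$, there is a labeled simplicial complex $\Delta\langle n\rangle$, with at least one vertex and with the same label $Y_\varnothing$, such that
\[ H^j_{\Delta\langle n\rangle}(R)\cong H^{j+n}_\Delta(R/pR)\quad\text{for all } j. \]
\end{lemma}

\begin{proof}
Triangulate the space obtained by attaching a disk to a circle along the $p$-fold covering map, and let $\Theta$ be its $(n-2)$-fold suspension. The only nonzero homology of $C(\Theta)$ is $\ZZ/p\ZZ$, in degree $n$. Hence $C(\Theta)$ is homotopy equivalent to $\ZZ\xrightarrow{p}\ZZ$, placed in degrees $n+1$ and $n$.

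Let $\Delta\langle n\rangle$ be the join $\Delta*\Theta$, where for $\sigma\in\Delta$ and $\tau\in\Theta$, the face $\sigma\cup\tau$ has label $Y_\sigma$. Since $C(\Delta*\Theta)=C(\Delta)\otimes C(\Theta)$, for an injective resolution $\cI$ of $R$ we have
\[ \Gamma_{C(\Delta*\Theta)}(\cI)=\Gamma_{C(\Delta)}\big(C(\Theta)\otimes\cI\big). \]
Now, $C(\Theta)\otimes\cI$ is a bounded-below complex of injective modules whose only cohomology is $R/pR$, in degree $-n$. It is therefore homotopy equivalent to the corresponding shift of an injective resolution of $R/pR$.
\end{proof}

\section{Upper bounds on injective dimension}\label{bounds: s}

Here we prove that (a) implies (c) in Theorem \ref{Thm Main}. Modules with large support are handled by an elementary argument, and the main work concerns modules supported at $\m$.

\subsection{Modules with large support}

\begin{lemma}\label{lowDegree: L}
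Suppose that $H=H^j_I(R)$ is nonzero. Then $\dim\Supp_R H\leq d-j$, with equality if $j\leq 2$. If $j\leq 1$, then $\InjDim_R H\leq\dim\Supp_R H$.
\end{lemma}

\begin{proof}
Let $\cI$ be the minimal injective resolution of $R$. The first inequality holds because $H$ is a subquotient of $\cI^j$. If $j=0$, then $I=0$ and $H=R$, and there is nothing more to prove.

Otherwise, $I\neq 0$. As $R$ is factorial, $I=fI'$ for some $f\neq 0$ and some ideal $I'$ contained in no prime of height one. The complement $U$ of $\VV(I)$ in $\Spec R$ is also the complement of $\VV(I'R_f)$ in $\Spec R_f$. Hence
\[ H^1_I(R)\cong\Gamma(U,\mathcal{O}_U)/R=R_f/R\quad\text{and}\quad H^2_I(R)\cong H^1(U,\mathcal{O}_U)\cong H^2_{I'}(R)_f . \]
If $j=1$, then $f\in\m$ and $\Supp H=\VV(f)$. In this case $\InjDim_R R_f\leq\dim R_f\leq d-1$, so $\InjDim_R H\leq d-1$ by Remark \ref{SES: R}. If $j=2$, then $H$ embeds in $(\cI^2)_f$, because $\Gamma_{I'}(\cI^1)=0$. Its associated primes therefore have height two.
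\end{proof}

\subsection{Modules supported at the maximal ideal}

\begin{lemma}\label{divisible: L}
Let $V$ be a complete discrete valuation ring of characteristic zero with uniformizer $p$ and residue field $\kk$, and let $T=V[[X_1,\ldots,X_d]]$. If $M=H^i_J(T)$ is supported only at the maximal ideal, then $gM=M$ for every $g\in T\smallsetminus pT$.
\end{lemma}

\begin{proof}
The ring $D(T,V)$ of $V$-linear differential operators acts on $M$, and $D(T,V)/pD(T,V)\cong D(T/pT,\kk)$; see \cite[Section 2]{DSZ}. Thus, each $M[p^{n+1}]/M[p^n]$ is a $D(T/pT,\kk)$-module supported only at the maximal ideal. Over a power series ring with coefficients in a field, the injective dimension of any $D$-module is at most the dimension of its support \cite{LyuInj}. These quotients are therefore injective over the domain $T/pT$, so multiplication by $g$ is surjective on each of them. It is then surjective on each $M[p^n]$, and on their union $M$.
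\end{proof}

\begin{theorem}\label{upper: T}
If $d\geq 3$ and $H=H^j_I(R)$ has support $\{\m\}$, then $\InjDim_R H\leq d-2$.
\end{theorem}

\begin{proof}
If $R$ contains a field, then $H$ is injective \cite{HS,LyuDMod}, so assume that $R$ has mixed characteristic $p$. Completion does not change the modules $\Ext^i_R(\kk,H)$, which determine $\InjDim_R H$, so assume also that $R$ is complete. By the Cohen structure theorem, $R=T/gT$, with $T$ as in Lemma \ref{divisible: L} and $g$ a prime element. We have $g\notin pT$, because $p\neq 0$ in $R$.

Let $J$ be the preimage of $I$ in $T$, and set $M=H^j_J(T)$ and $M'=H^{j+1}_J(T)$. Multiplication by $g$ on $T$ induces an exact sequence of $R$-modules
\[ 0\to M/gM\to H\to M'[g]\to 0 . \]
It suffices to show that both outer terms have injective dimension at most $d-2$ over $R$.

Since $g\in J$, every associated prime of $M'$ is associated to $M'[g]$, which is a quotient of $H$. Hence $M'$ is supported only at the maximal ideal of $T$. As $T$ is unramified, \eqref{Zhou: e} provides an injective resolution $0\to M'\to\cI^0\to\cI^1\to 0$ over $T$. By Lemma \ref{divisible: L}, $\Ext^1_T(R,M')=M'/gM'=0$, so this sequence stays exact after applying $\Hom_T(R,-)$. We conclude that $\InjDim_R M'[g]\leq 1\leq d-2$.

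We turn to $M/gM$. Since $d\geq 3$, Lemma \ref{lowDegree: L} shows that $j\geq 3$. The same lemma, applied to $T$, gives $\dim\Supp_T M\leq(d+1)-j\leq d-2$, and then $\InjDim_T M\leq d-1$ by \eqref{Zhou: e}. The self-duality of the Koszul complex yields
\[ \Tor^T_i(\kk,M)\cong\Ext^{d+1-i}_T(\kk,M)=0\quad\text{for } i=0,1. \]
The change of rings spectral sequence $\Tor^R_a(\kk,\Tor^T_b(R,M))\Rightarrow\Tor^T_{a+b}(\kk,M)$ shows that $\Tor^T_i(\kk,M)$ surjects onto $\Tor^R_i(\kk,M/gM)$ for $i=0,1$. Therefore,
\[ \Ext^{d-i}_R(\kk,M/gM)\cong\Tor^R_i(\kk,M/gM)=0\quad\text{for } i=0,1. \]
As $M/gM\subseteq H$ is supported only at $\m$, this means that $\InjDim_R M/gM\leq d-2$.
\end{proof}

\begin{corollary}\label{necessary: C}
Suppose that $d\geq 3$ and $H=H^j_I(R)\neq 0$. Set $s=\dim\Supp_R H$ and $t=\InjDim_R H$. If $s<t$, then either $s=0$ and $t\leq d-2$, or $1\leq s\leq d-2$ and $t\leq d$.
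\end{corollary}

\begin{proof}
We have $t\leq d$ because $R$ is regular. If $s\geq d-1$, then Lemma \ref{lowDegree: L} gives $j\leq 1$, and hence $t\leq s$. The case $s=0$ is Theorem \ref{upper: T}.
\end{proof}

\section{Large injective dimension over semistable rings}\label{examples: s}

We now finish the proof of Theorem \ref{Thm Main} and prove Theorem \ref{Thm Residue}. In each case, we make an explicit computation over $R/pR$, and transfer it to $R$ using Section \ref{realization: s}.

\begin{setup}\label{semistable: s}
Assume that $R$ has mixed characteristic $p$ and dimension $d\geq 7$, and that $p=x_1\cdots x_d$ for a regular system of parameters $x_1,\ldots,x_d$. The ring $R_d$ is an example. Set $A=R/pR$, a Gorenstein ring of dimension $d-1$, and let $(\cE,\delta)$ be the minimal injective resolution of $A$ over itself. For a prime $\q$ of $R$ containing $p$, write
\[ \cE(\q)=E_A(R/\q)=E_R(R/\q)[p] \]
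for the corresponding summand of $\cE^{\hgt\q-1}$. In particular, $\cE^{d-1}=E[p]$. Observe that
\begin{equation}\label{killed: e}
\text{if } x_i \text{ is the only one of } x_1,\ldots,x_d \text{ in } \q, \text{ then } \cE(\q)=E_R(R/\q)[x_i].
\end{equation}
Injective dimensions and Bass numbers are always taken over $R$.
\end{setup}

\subsection{A configuration of curves}

For $1\leq i\leq d$, set
\[ P_i=(x_i)+(x_a-x_b \,:\, a,b\neq i). \]
Each $R/P_i$ is a discrete valuation ring, and $x_i$ is the only one of $x_1,\ldots,x_d$ in $P_i$. For $2\leq c\leq d$, let $\Delta^c$ consist of $c$ isolated vertices $v_1,\ldots,v_c$. Reading indices modulo $c$, we label $v_i$ by $\VV(P_i)\cup\VV(P_{i+1})$, and the empty face by $\VV(P_1)\cup\cdots\cup\VV(P_c)$.

\begin{proposition}\label{curves: P}
Set $K_c=H^{d-3}_{\Delta^c}(A)$ and $N_c=H^{d-2}_{\Delta^c}(A)$.
\begin{enumerate}
\item[\textup{(1)}] $H^j_{\Delta^c}(A)=0$ for $j<d-3$.
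\item[\textup{(2)}] $K_c$ has support $\{P_1,\ldots,P_c,\m\}$, finite Bass numbers, and injective dimension $c$.
\item[\textup{(3)}] If $c\geq 3$, then $N_c$ is a nonzero Artinian module of injective dimension $c-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the labeled complex with basis elements $b_1,\ldots,b_c$ in degree one and $e$ in degree two, where $b_i$ has label $\VV(P_i)$, $e$ has label $\{\m\}$, and $\partial e=b_1+\cdots+b_c$. The rules $b_i\mapsto v_i-v_{i-1}$ and $e\mapsto 0$ define a morphism $F\to C(\Delta^c)$. It is a quasi-isomorphism at $P_i$, where $(\Delta^c)_{P_i}$ consists of the two vertices $v_{i-1}$ and $v_i$. It is also one at $\m$, because the cycles $v_i-v_{i-1}$ generate $\widetilde H_0(\Delta^c;\ZZ)$ subject only to the relation that their sum is zero. All other fibers vanish. By Lemma \ref{comparison: L}(1), we may compute with $F$.

The long exact sequence associated to the subcomplex spanned by the $b_i$ gives (1), along with an exact sequence
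\begin{equation}\label{curvesLES: e}
0\to\bigoplus_{i=1}^c H^{d-2}_{P_i}(A)\to K_c\to H^{d-1}_\m(A)\xrightarrow{\ \theta\ }\bigoplus_{i=1}^c H^{d-1}_{P_i}(A)\to N_c\to 0,
\end{equation}
where the components of $\theta$ are the natural maps.

The complex $\Gamma_{P_i}(\cE)$ is $\cE(P_i)\to E[p]$, in degrees $d-2$ and $d-1$. We claim that the image of this map is $E[x_i]$. Since $R/x_iR$ is a maximal Cohen-Macaulay $A$-module, $\cE[x_i]$ is an injective resolution of $A[x_i]\cong R/x_iR$ over $R/x_iR$. By \eqref{killed: e}, $\Gamma_{P_i}(\cE[x_i])$ is the complex $\cE(P_i)\to E[x_i]$. Its cokernel is $H^{d-1}_{P_i}(R/x_iR)$, which vanishes because $P_i/x_iR$ is generated by $d-2$ elements. This proves the claim. We obtain an exact sequence
\begin{equation}\label{oneCurve: e}
0\to H^{d-2}_{P_i}(A)\to E_R(R/P_i)[x_i]\to E[x_i]\to 0,
\end{equation}
and isomorphisms $H^{d-1}_{P_i}(A)\cong E[p]/E[x_i]\cong E[p/x_i]$, the second given by multiplication by $x_i$. Thus, $\theta$ is the diagonal map $E[p]\to\bigoplus_i E[p]/E[x_i]$, and its kernel is $E[(x_1,\ldots,x_c)]$. If $B$ denotes its image, then \eqref{curvesLES: e} breaks into the exact sequences
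\begin{gather}
0\to\textstyle\bigoplus_{i=1}^c H^{d-2}_{P_i}(A)\to K_c\to E[(x_1,\ldots,x_c)]\to 0,\label{K: e}\\
0\to E[(x_1,\ldots,x_c)]\to E[p]\to B\to 0,\label{B: e}\\
0\to B\to\textstyle\bigoplus_{i=1}^c E[p/x_i]\to N_c\to 0.\label{N: e}
\end{gather}

The last two modules in \eqref{oneCurve: e} are the kernels of the surjective endomorphisms $x_i$ of $E_R(R/P_i)$ and of $E$. They therefore have finite Bass numbers and injective dimension at most one. It follows that $H^{d-2}_{P_i}(A)$ has support $\{P_i,\m\}$, finite Bass numbers, and injective dimension at most $2\leq c$. On the other hand, $E[(x_1,\ldots,x_c)]$ is Artinian of injective dimension $c$, by Lemma \ref{CI: L}. Applying Remark \ref{SES: R}(i) to \eqref{K: e} proves (2).

Finally, let $c\geq 3$. The middle terms of \eqref{B: e} and \eqref{N: e} are Artinian of injective dimension one. Two applications of Remark \ref{SES: R}(ii) give $\InjDim B=c-1$ and $\InjDim N_c=c-2$.
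\end{proof}

\begin{theorem}[cf.\,Theorem \ref{Thm Main}]\label{examples: T}
In Setup \ref{semistable: s}, suppose that $d\geq 10$. Let $s<t$ be integers such that either $s=0$ and $t\leq d-2$, or $1\leq s\leq d-2$ and $t\leq d$. Then some local cohomology module $H^j_I(R)$ has support of dimension $s$, injective dimension $t$, finitely many associated primes, and finite Bass numbers.
\end{theorem}

\begin{proof}
There are four cases. In each, we use Lemma \ref{Moore: L} and Proposition \ref{curves: P}, together with the fact that the label of the empty face of $\Delta^c\langle n\rangle$ has dimension one.

\smallskip
\emph{The case $s=0$.} Set $c=t+2$, so that $3\leq c\leq d$. Theorem \ref{realization: T}(1), applied to $\Delta^c\langle d-6\rangle$ with $h=3$, gives an ideal $I$ with
\[ H^4_I(R)\cong H^4_{\Delta^c\langle d-6\rangle}(R)\cong H^{d-2}_{\Delta^c}(A)=N_c . \]

\smallskip
\emph{The case $s=1$.} The same theorem, applied to $\Delta^t\langle d-7\rangle$ with $h=3$, gives an ideal $I$ with $H^4_I(R)\cong K_t$.

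\smallskip
\emph{The case $2\leq s\leq 4$.} Set $\Delta=\Delta^t\langle d-8\rangle$, so that $H^5_\Delta(R)\cong K_t$. The closed set $Z=\VV(x_1,\ldots,x_{d-s})$ has dimension $s$, and meets each $\VV(P_i)$ only in $\m$. Let $\Sigma$ be the boundary of a simplex with $d-s-4\geq 2$ vertices. The homology of $C(\Sigma)$ is freely generated by one cycle $z$, of degree $d-s-5$.

Form the wedge $\Delta\vee\Sigma$ by identifying a vertex of $\Delta$ with a vertex of $\Sigma$. Enlarge the labels of this vertex and of $\varnothing$ by taking their union with $Z$, and label the remaining faces of $\Sigma$ by $Z$. Then $(\Delta\vee\Sigma)_\q$ equals $\Delta\vee\Sigma$ if $\q=\m$, equals $\Sigma$ if $\q\in Z\smallsetminus\{\m\}$, and equals $\Delta_\q$ if $\q\notin Z$. Hence, if we give $z$ the label $Z$, the natural morphism $C(\Delta)\oplus\ZZ z\to C(\Delta\vee\Sigma)$ is a quasi-isomorphism on every fiber.

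Since $s\leq 4\leq d-4$, Theorem \ref{realization: T}(1) applies to $\Delta\vee\Sigma$ with $h=4$. Together with Lemma \ref{comparison: L}(1), it gives an ideal $I$ with
\[ H^5_I(R)\cong H^5_{\Delta\vee\Sigma}(R)\cong K_t\oplus H^{d-s}_Z(R). \]
By Lemma \ref{CI: L}, the second summand has support $Z$, finite Bass numbers, and injective dimension at most $s<t$. Its only associated prime is $(x_1,\ldots,x_{d-s})$. The direct sum therefore has the required properties.

\smallskip
\emph{The case $5\leq s\leq d-2$.} Set $h=d-s\geq 2$ and $\Delta=\Delta^t\langle s-3\rangle$. Then $H^h_\Delta(R)\cong K_t$, and $H^j_\Delta(R)=0$ for $j<h$. Theorem \ref{realization: T}(2) gives an ideal $I$ of height $h$ and an exact sequence
\[ 0\to L\to H^h_I(R)\to K_t\to 0, \]
where $L$ has finite Bass numbers and $\InjDim L\leq s<t$. By Remark \ref{SES: R}, $H^h_I(R)$ has finite Bass numbers and injective dimension $t$. As $I$ has height $h$, the associated primes of $H^h_I(R)$ are the minimal primes of $I$ of height $h$. They are finite in number, and the support has dimension $d-h=s$.
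\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm Main}]
Corollary \ref{necessary: C} shows that (a) implies (c), and Theorem \ref{examples: T} that (c) implies (b). It is clear that (b) implies (a).
\end{proof}

\begin{remark}[Smaller dimensions]\label{small: R}
The full hypothesis $d\geq 10$ is used in Theorem \ref{examples: T} only when $2\leq s\leq 4$. The proof works for $d\geq 8$ when $s=0$, for $d\geq 9$ when $s=1$, and for $d\geq 7$ when $s\geq 5$.
\end{remark}

\subsection{A cycle of surfaces}

In this subsection, indices are read modulo $d$. Set
\begin{align*}
Q_i&=(x_i,x_{i+1})+\big(x_a-x_b \,:\, a,b\notin\{i,i+1\}\big),\\
\fa_i&=(x_i)+\big(x_a-x_{i-1}-x_{i+1} \,:\, a\notin\{i-1,i,i+1\}\big).
\end{align*}
The rings $R/Q_i$ and $R/\fa_i$ are regular, of dimensions one and two, respectively. The primes $Q_i$ are distinct, $\fa_i\subseteq Q_{i-1}\cap Q_i$, and $x_i$ is the only one of $x_1,\ldots,x_d$ in $\fa_i$.

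Let $\Pi$ be the disjoint union of a vertex $u$ and the polygon with vertices $v_1,\ldots,v_d$ and edges $e_i=\{v_i,v_{i+1}\}$. We label $e_i$ by $\VV(Q_i)$, $v_i$ by $\VV(\fa_i)$, and both $u$ and $\varnothing$ by $\bigcup_i\VV(\fa_i)$.

\begin{proposition}\label{polygon: P}
There is an isomorphism $H^1_\m\big(H^{d-4}_\Pi(A)\big)\cong\kk$.
\end{proposition}

\begin{proof}
The subcomplex of $C(\Pi)$ spanned by $u$ and $\varnothing$ has exact fibers. By Lemma \ref{comparison: L}(1), we may compute with the quotient $F$. It has basis elements $v_i$ in degree one and $e_i$ in degree two, with $\partial e_i=v_{i+1}-v_i$. The complex $\Gamma_F(\cE)$ begins in degree $d-4$, with the term
\[ G=\bigoplus_i v_i\otimes\cE(\fa_i)\ \oplus\ \bigoplus_i e_i\otimes\cE(Q_i), \]
and the differential on $G$ is
\begin{equation}\label{differential: e}
\sum_i v_i\otimes\alpha_i+\sum_i e_i\otimes\beta_i\ \longmapsto\ \sum_i v_i\otimes(\beta_{i-1}-\beta_i-\delta\alpha_i)+\sum_i e_i\otimes\delta\beta_i .
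\end{equation}
The kernel of this map is $H^{d-4}_\Pi(A)$; let $B$ be its image. Since $H^0_\m(G)=H^1_\m(G)=0$, the module in the statement is isomorphic to $H^0_\m(B)$.

The module $\cE^{d-2}$ has no $\m$-torsion, while $\cE^{d-1}=E[p]$ is $\m$-torsion. Thus, the right-hand side of \eqref{differential: e} lies in $H^0_\m(B)$ if and only if
\begin{equation}\label{cycle: e}
\delta\alpha_i=\beta_{i-1}-\beta_i\quad\text{for all } i.
\end{equation}
In that case, $\delta\beta_i$ is independent of $i$. This identifies $H^0_\m(B)$ with the submodule of $E[p]$ consisting of those $\xi$ for which there exist $\alpha_i\in\cE(\fa_i)$ and $\beta_i\in\cE(Q_i)$ satisfying \eqref{cycle: e} and $\delta\beta_i=\xi$. We show that this submodule is the socle.

Take such a $\xi$. By \eqref{killed: e}, $x_i\alpha_i=0$, and so $x_i(\beta_{i-1}-\beta_i)=0$. As $\beta_{i-1}$ and $\beta_i$ lie in different summands of $\cE^{d-2}$, we get $x_i\beta_i=0$, and hence $x_i\xi=0$. This holds for every $i$, so $\m\xi=0$.

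Conversely, suppose that $\m\xi=0$. The complex $\cE[Q_i]$ computes $\Ext^\bullet_A(R/Q_i,A)$, which vanishes outside degree $d-2$. Therefore, $\xi=\delta\beta_i$ for some $\beta_i\in\cE^{d-2}[Q_i]\subseteq\cE(Q_i)$. The difference $\beta_{i-1}-\beta_i$ is then a cocycle of degree $d-2$ in $\cE[\fa_i]$. This last complex computes $\Ext^\bullet_A(R/\fa_i,A)$, which vanishes outside degree $d-3$. Consequently, $\beta_{i-1}-\beta_i=\delta\alpha_i$ for some $\alpha_i\in\cE^{d-3}[\fa_i]\subseteq\cE(\fa_i)$, as required.
\end{proof}

\begin{theorem}[cf.\,Theorem \ref{Thm Residue}]\label{residue: T}
In Setup \ref{semistable: s}, if $d\geq 10$, then $R$ has an ideal $I$ of height three such that $H^1_\m H^4_I(R)\cong\kk$.
\end{theorem}

\begin{proof}
The label of the empty face of $\Pi\langle d-8\rangle$ has dimension two. By Theorem \ref{realization: T}(1) with $h=3$, and Lemma \ref{Moore: L}, there is an ideal $I$ of height three with $H^4_I(R)\cong H^{d-4}_\Pi(A)$. Now apply Proposition \ref{polygon: P}.
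\end{proof}

\section{A negative answer over every ring of dimension at least six}

In this last section, $R$ is an arbitrary regular local ring of mixed characteristic $p$ and dimension $d\geq 6$. We prove Theorem \ref{Thm Every} using an explicit intersection of $p^2$ complete intersection ideals.

Extend $p$ to a system of parameters $p,y_1,\ldots,y_{d-1}$, and set $\n=(y_1,\ldots,y_{d-1})$. Let $\Lambda$ be the set of triples $g=(g_1,g_2,g_3)$ of integers in $\{0,\ldots,p-1\}$ whose sum is divisible by $p$. For $g\in\Lambda$, put
\[ I_g=\big(\,y_4-y_2(g_1y_3+g_3y_1),\ \ y_5-y_1(g_2y_3+g_3y_1y_2),\ \ y_6,\ldots,y_{d-1}\,\big), \]
and let $I=\bigcap_{g\in\Lambda}I_g$. When $d=6$, the list $y_6,\ldots,y_{d-1}$ is empty.

The way in which the sets $\VV(I_g)$ meet is recorded by a regular cell complex $X$. It has three vertices $v_1,v_2,v_3$. For $1\leq i\leq 3$ and $0\leq a<p$, it has an edge $e_{i,a}$ joining the two vertices other than $v_i$. For $g\in\Lambda$, it has a triangle $\tau_g$ with edges $e_{1,g_1}$, $e_{2,g_2}$, and $e_{3,g_3}$. Let $P$ be the poset of cells of $X$, including the empty cell, and let $|\lambda|$ be the number of vertices of $\lambda\in P$. Given $\lambda$, choose a triangle $\tau_g\geq\lambda$, and set
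\[ I_\lambda=I_g+(y_i \,:\, 1\leq i\leq 3 \text{ and } v_i \text{ is not a vertex of } \lambda). \]
This does not depend on $g$. Indeed, modulo one of $y_1,y_2,y_3$, say $y_i$, the generators of $I_g$ involve only the entry $g_i$, and modulo two of them, they do not involve $g$ at all. The $d-1-|\lambda|$ listed generators of $I_\lambda$ extend to a set of $d-1$ generators of $I_\varnothing=\n$, so they form a regular sequence.

\begin{lemma}\label{least: L}
For each $\q\in\VV(I)$, the poset $P_\q=\{\lambda\in P : I_\lambda\subseteq\q\}$ has a least element.
\end{lemma}

\begin{proof}
Set $S=\{v_i : 1\leq i\leq 3,\ y_i\notin\q\}$. For each $g$ with $I_g\subseteq\q$, the face $\lambda_g$ of $\tau_g$ with vertex set $S$ lies in $P_\q$. Moreover, every element of $P_\q$ lies above one of these faces. It is thus enough to show that $\lambda_g=\lambda_{g'}$ whenever $I_g+I_{g'}\subseteq\q$. This is clear if $|S|\leq 1$.

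Each difference $c_i=g_i-g'_i$ is either zero or a unit of $R$, and $\q$ contains
\[ y_2(c_1y_3+c_3y_1)\quad\text{and}\quad y_1(c_2y_3+c_3y_1y_2). \]
If $|S|=2$ and $v_i\notin S$, then reducing these elements modulo $y_i$ shows that $c_i\in\q$. Hence $c_i=0$, and $\lambda_g=e_{i,g_i}=\lambda_{g'}$.

If $|S|=3$, then $\q$ contains $f_1=c_1y_3+c_3y_1$ and $f_2=c_2y_3+c_3y_1y_2$. It therefore contains $y_2f_1-f_2=(c_1y_2-c_2)y_3$, so $c_1y_2-c_2\in\q\subseteq\m$. This forces $c_2=0$. Then $f_2\in\q$ gives $c_3=0$, and $f_1\in\q$ gives $c_1=0$. Thus, $g=g'$.
\end{proof}

\begin{lemma}\label{homology: L}
The space $X$ is connected, and $H_1(X;\ZZ)\cong\ZZ/p\ZZ$.
\end{lemma}

\begin{proof}
The closed triangle $\tau_{(0,0,0)}$ is contractible and contains every vertex, so $X$ is connected. Orient the edges cyclically, and collapse this triangle. We find that $H_1(X;\ZZ)$ is generated by the $e_{i,a}$, for $a\in\ZZ/p\ZZ$, subject to the relations $e_{i,0}=0$, and $e_{1,a}+e_{2,b}+e_{3,c}=0$ whenever $a+b+c=0$. The relations with $a=0$ or $b=0$ say that $e_{1,a}=e_{2,a}=-e_{3,-a}$ for all $a$. The remaining ones then say that $e_{1,a}+e_{1,b}=e_{1,a+b}$, which gives a presentation of $\ZZ/p\ZZ$.
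\end{proof}

\begin{theorem}[cf.\,Theorem \ref{Thm Every}]\label{every: T}
There is an isomorphism $H^{d-3}_I(R)\cong E[p]$. In particular, the module $H^{d-3}_I(R)=H^0_\m H^{d-3}_I(R)$ has support $\{\m\}$ and injective dimension one.
\end{theorem}

\begin{proof}
Let $F$ be the unaugmented chain complex of the order complex of $P$, in which a chain $\lambda_0<\cdots<\lambda_n$ has degree $n$ and label $\VV(I_{\lambda_0})$. The fiber $F_\q$ is zero for $\q\notin\VV(I)$. For $\q\in\VV(I)$, it is the chain complex of the order complex of $P_\q$, which is a cone by Lemma \ref{least: L}. Hence the augmentation $F\to\ZZ$, where $\ZZ$ has label $\VV(I)$, is a quasi-isomorphism on every fiber. By Lemma \ref{comparison: L}(1), $H^j_F(R)\cong H^j_I(R)$ for all $j$.

Filter $F$ by $|\lambda_0|$. The associated graded complex has one summand for each $\lambda\in P$. Up to the sign of its differential, this summand is $C(P_{>\lambda})$ with constant label $\VV(I_\lambda)$, where we identify the poset $P_{>\lambda}$ with its order complex. Since $I_\lambda$ is generated by a regular sequence, the contribution of this summand in cohomological degree $j$ is
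\begin{equation}\label{graded: e}
H_{d-1-|\lambda|-j}\Big(C(P_{>\lambda})\otimes_\ZZ H^{d-1-|\lambda|}_{I_\lambda}(R)\Big).
\end{equation}
If $\lambda$ is a triangle, then $P_{>\lambda}$ is empty. If it is an edge, then $P_{>\lambda}$ consists of $p$ points. If it is a vertex, then $P_{>\lambda}$ is a subdivision of the complete bipartite graph $K_{p,p}$, which is connected. In each of these cases, the homology of $C(P_{>\lambda})$ is free and concentrated in degree $3-|\lambda|$, so \eqref{graded: e} vanishes unless $j=d-4$.

It follows that the subcomplex $F'\subseteq F$ spanned by the chains with $\lambda_0\neq\varnothing$ satisfies $H^j_{F'}(R)=0$ for $j\neq d-4$. Therefore, $H^{d-3}_I(R)\cong H^{d-3}_{F/F'}(R)$, and this is \eqref{graded: e} with $\lambda=\varnothing$ and $j=d-3$. As $P_{>\varnothing}$ is the barycentric subdivision of $X$, Lemma \ref{homology: L} and the universal coefficient theorem give
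\[ H^{d-3}_I(R)\cong H_1(X;\ZZ)\otimes_\ZZ H^{d-1}_\n(R)\cong H^{d-1}_\n(R/pR)=H^{d-1}_\m(R/pR)\cong E[p]. \]
Here, the second isomorphism holds because $\n$ has $d-1$ generators, and the last because $R/pR$ is Gorenstein of dimension $d-1$. Lemma \ref{CI: L}(1) completes the proof.
\end{proof}

\end{document}
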